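# Supply Networks under Ambiguity and Misspecification

Claude

*Autonomous unpublished manuscript*

**Problem definition:** We ask how a multi-echelon supply network with lead times should be run when only the mean and variance of each demand are specified, and these may be wrong. We minimize the worst-case long-run average cost over all nonanticipative policies.

**Methodology/results:** For every acyclic network, the minimax cost equals the value of a static convex program up to an additive constant that does not grow with the backlog penalty. An explicit policy attains this bound. For independent products the program is solvable to any accuracy in time polynomial in the network size, the lead times and the inverse accuracy. For serial systems its value is $(\sigma+\rho)\sqrt{2bA}$. Here $\sigma$ is the standard deviation of demand, $\rho$ the misspecification radius, $b$ the backlog penalty, and $A$ the area under the convex envelope of holding cost plotted against elapsed lead time. When the demand constraints hold on average over time, we solve the Clark–Scarf system exactly, with no asymptotics, for unit lead times, log-convex costs and a large enough mean demand. This also gives a constant-factor policy for arbitrary lead times and holding costs.

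**Managerial implications:** At high service levels, a serial chain needs safety stock only at the corners of its cost-time envelope. In the exactly solved systems, ambiguity calls for equal buffers at the upstream stages, while misspecification calls for buffers that grow with distance from the customer.

## 1. Introduction

Scarf (1958) found the best order for a newsvendor who knows only the mean and variance of demand. Clark and Scarf (1960) found the best policy for a serial supply chain whose demand distribution is known. A planner usually faces both difficulties. She has two estimated moments per product, and she must decide where in a network to hold stock.

Liu, Chen, Wang, and Wang (2024) add that the estimates may themselves be wrong. They distinguish *ambiguity*, the freedom of a distribution within Scarf's set, from *misspecification*, its optimal-transport distance from that set. They solve the resulting newsvendor problem and name inventory control and logistics among the settings left for future work.

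These settings appear much harder. Even for a known distribution, no tractable description of an optimal policy is known for one warehouse with several retailers. The guaranteed-service simplification of safety stock placement is NP-hard on acyclic networks (Lesnaia et al. 2005). We show that taking the worst case makes the problem easier. At high service levels, the worst demand consists of rare, isolated surges, and the best response to one surge is a linear program.

### 1.1. Summary of Main Contributions

**A single-shock principle.** Multiply the backlog penalties by $\beta$. In every acyclic network the minimax cost is $\sqrt\beta\,C_0+O(1)$, where $C_0$ is the value of a static convex program (Theorem 1). The upper bound holds against adaptive demand. The lower bound holds for i.i.d. demand whose distribution the planner knows.

**Placement rules.** For independent products, the program reduces to one with linear constraints and a separable objective (Proposition 1). Serial systems and symmetric distribution trees have closed forms (Theorem 2 and Corollary 1).

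**Exact saddle points.** For serial systems with unit lead times and log-convex costs, we give the minimax value, an optimal policy and a worst-case demand process (Theorem 3). We extend this to equal lead times without misspecification (Proposition 2) and to distribution trees (Theorem 5).

**Performance guarantee.** For any lead times and holding costs, an explicit serial policy is within a factor $\sqrt{3/\kappa}$ of minimax, where $\kappa$ is the critical fractile of the last stage (Theorem 4).

### 1.2. Related Works

**Moment-based inventory models.** Govindarajan et al. (2021) and Foussoul and Goyal (2024) study several locations stocked once. Xin and Goldberg (2021, 2022) and Leng et al. (2026) study one location over time. Das et al. (2021) explain Scarf's rule by heavy tails. The closest formula to ours is that of Gallego and Özer (2005), who combine a serial heuristic with Scarf's bound to obtain an approximate upper bound.

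**Multi-echelon control.** With known distributions, Shang and Song (2003) and Gallego et al. (2007) give bounds and heuristics, and Levi et al. (2017) and Hu (2026) give constant-factor policies. Reiman et al. (2023) prove asymptotic optimality for assemble-to-order systems as lead times grow. Graves and Willems (2000) place safety stock under bounded demand. Bertsimas and Thiele (2006) and Sun and Van Mieghem (2019) use deterministic uncertainty sets, and the latter obtain capped policies.

**Methods.** The large-penalty regime follows Huh et al. (2009). The idea that one big jump dominates comes from heavy-tail theory (Foss et al. 2013). Our exact upper bounds adapt the squaring argument of Kingman (1962) to a shortfall process of the kind studied by Glasserman (1997). Our exact lower bounds use martingale prices, as in duality for stochastic programs (Rockafellar and Wets 1976).

### 1.3. Research Gaps

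To our knowledge, no earlier work identifies the minimax cost of a dynamic multi-echelon system under mean-variance information, exactly or to leading order, even without misspecification. The one-stage case of Theorem 3 recovers Scarf's rule and the first branch of the solution of Liu et al. (2024).

### 1.4. Notation

We write $[n]=\{1,\dots,n\}$, $x^\pm=\max\{\pm x,0\}$, and $|z|$ for the $\ell_1$ norm. The $k$th unit vector is $e_k$. Positive parts and minima of vectors are taken componentwise. All proofs are in the E-Companion.

## 2. Model

**Network.** There are $n$ nodes. One unit of item $j$ uses $g_{ij}\ge0$ units of item $i$, and the graph of positive $g_{ij}$ is acyclic. Node $i$ has holding cost $h_i>0$ and integer lead time $L_i\ge0$, which is positive if $i$ has no inputs. Let $L$ be the largest total lead time along a path. The nodes in a set $K$ are *products*. They face customer demand and have backlog penalties $b_k>0$.

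In period $t\ge1$ the planner sees the demand $D_t$. She then chooses releases $q_{it}\ge0$ and deliveries $f_{kt}\ge0$ subject to

$$
I_{it}=I_{i,t-1}+q_{i,t-L_i}-\sum_jg_{ij}q_{jt}-f_{it}\ge0,\qquad B_{kt}=B_{k,t-1}+D_{kt}-f_{kt}\ge0,
$$

with $f_{it}=0$ for $i\notin K$. The period cost is $C_t=h\cdot I_t+b\cdot B_t$. Work in process is not charged. A *policy* chooses a deterministic initial state and makes decisions that are Borel functions of the observed demands. Its *cost* is $\limsup_T T^{-1}\sum_{t\le T}\mathbb E C_t$.

**Demand.** Fix $\mu_k>0$, $\sigma_k>0$ and $\rho_k\ge0$. A *demand model* is a pair of nonnegative processes $(D_t,V_t)$, adapted to a filtration $(\mathcal F_t)$, with $\mathbb E[V_{kt}\mid\mathcal F_{t-1}]=\mu_k$. The unobserved process $V$ obeys the specified moments, and $D$ is a perturbation of it. We use two classes of models.

The *per-period class* $\mathcal U$ requires

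$$
\mathbb E[(V_{kt}-\mu_k)^2\mid\mathcal F_{t-1}]\le\sigma_k^2,\qquad \mathbb E[(D_{kt}-V_{kt})^2\mid\mathcal F_{t-1}]\le\rho_k^2 .
$$

Thus each conditional demand distribution is within type-2 Wasserstein distance $\rho_k$ of a mean-variance set. This is the constrained form of the criterion of Liu et al. (2024). The products are also partitioned into *groups*, whose period-$t$ demands are independent given $\mathcal F_{t-1}$. Singleton groups mean independent products, and a single group means unrestricted dependence.

The larger *averaged class* $\overline{\mathcal U}$ assumes no independence. It requires only that, for every $T$,

$$
\frac1T\sum_{t\le T}\mathbb E(V_{kt}-\mu_k)^2\le\sigma_k^2,\qquad \frac1T\sum_{t\le T}\mathbb E(D_{kt}-V_{kt})^2\le\rho_k^2 .
$$

The *minimax cost* over a class is the infimum over policies of the supremum over its models. All our lower bounds remain valid if the planner observes $\mathcal F_t$.

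## 3. Decision Criterion via a Single Shock

Suppose the network holds stock $s\in\mathbb R^n_+$, a demand $z\in\mathbb R^K_+$ arrives in period $0$, and no demand follows. The least total backlog cost is the value of the linear program

$$
R(s,z)=\min\Big\{\sum_{u=0}^{L-1}\sum_{k\in K}b_k(z_k-\bar f_{ku})\ :\ s_i+\bar q_{i,u-L_i}\ge\sum_jg_{ij}\bar q_{ju}+\bar f_{iu}\quad\forall i,\ 0\le u<L\Big\}. \tag{1}
$$

The cumulative releases $\bar q_{iu}$ and deliveries $\bar f_{ku}$ are nonnegative, nondecreasing in $u$, and zero for $u<0$. Also $\bar f_{ku}\le z_k$, and $\bar f_{iu}=0$ for $i\notin K$.

Let $\mathcal Z$ be the set of $z\ge0$ supported in a single group, and put $\hat\sigma_k=\sigma_k+\rho_k$. Consider the convex program

$$
C_0=\min_{s\ge0,\ \theta\ge0}\Big\{h\cdot s+\sum_k\theta_k\hat\sigma_k^2\ :\ R(s,z)\le\sum_k\theta_kz_k^2\quad\forall z\in\mathcal Z\Big\}. \tag{Shock}
$$

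By Lemma EC.1, it has a solution $(s^\star,\theta^\star)$, and there is $\eta>0$ such that $R(s^\star,z)=0$ whenever $|z|\le\eta$.

For backlog penalties $\beta b$, define the **share policy** as follows. It starts with the stock $s^\beta=\sqrt\beta\,s^\star$ and treats each group's demand in each period as a separate job, in a fixed order.

1. A job $z$ requests the fraction $\min\{1,|z|/(\eta\sqrt\beta)\}$ of the vector $s^\beta$.
2. It receives $\varphi$, the smaller of its request and the fraction not in use.
3. It runs an optimal plan of (1) for $(\varphi s^\beta,z)$, completed so that the stock is restored $L$ periods later (Lemma EC.2). The fraction is free again in the following period.

**Theorem 1 (Single-Shock Principle).** *For every network and partition into groups, there is a constant $M$ such that the following holds for all $\beta>0$ when the backlog penalties are $\beta b$.*

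*(i) The share policy costs at most $\sqrt\beta\,C_0+M$ under every model in $\mathcal U$.*

*(ii) There is an i.i.d. model in $\mathcal U$ under which every policy costs at least $\sqrt\beta\,C_0-M$.*

The share policy therefore has a bounded optimality gap, and its relative gap is $O(\beta^{-1/2})$. Knowing the distribution would improve the worst case by at most $2M$. The constant depends on the network and the demand parameters. In particular it grows with the mean pipeline stock, so the theorem is a statement about high service levels.

## 4. Optimal Solution and Sensitivity Analysis

### 4.1. Placement Rules

In this subsection the products are independent. Write $R_k(s,y)=R(s,ye_k)/b_k$ and $\theta_k=b_k/(2c_k)$. Then (Shock) minimizes

$$
h\cdot s+\sum_k\frac{b_k\hat\sigma_k^2}{2c_k} \tag{2}
$$

over $s\ge0$ and $c>0$, subject to $R_k(s,y)\le y^2/(2c_k)$ for all $y\ge0$.

Call a network *single-path* if there is at most one path from any node to any product. This includes serial, assembly, distribution and assemble-to-order systems. If a path leads from $i$ to $k$, let $\ell_{ik}$ be its total lead time, including both ends, and let $a_{ik}$ be the amount of $i$ in one unit of $k$. Define

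$$
G_{ku}(s)=\min_{i:\ \ell_{ik}>u}\ \sum_{v\text{ on the path from }i\text{ to }k}\frac{s_v}{a_{vk}} .
$$

**Proposition 1 (Computation).** *(i) In any network, fix an integer $m\ge1$. Minimize (2) subject only to $R_k(s,c_kx)\le c_kx^2/2$ for $x\in\{1,1+\frac1m,\dots,L\}$. These constraints are linear in $O(mnL^2|K|)$ variables. Dividing the optimal $c$ by $1+1/(4m^2)$ gives a feasible solution of (Shock) that is optimal within this factor.*

*(ii) In a single-path network, (Shock) is exactly the minimization of (2) subject to*

$$
\sum_{u=0}^{m-1}G_{ku}(s)\ge\frac{c_km^2}{2},\qquad k\in K,\quad m=1,\dots,\max_i\ell_{ik}.
$$

A *serial system* has stages $1,\dots,N$, with $g_{j,j+1}=1$, $L_j\ge1$, and demand at stage $N$. Put $t_j=L_1+\dots+L_j$. Let $\hat H$ be the lower convex envelope of the points $(0,0)$ and $(t_j,h_j)$. Denote its vertices by $0=\tau_0<\dots<\tau_J=L$, and set $\tau_{J+1}=L$.

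**Theorem 2 (Area Formula).** *In a serial system,*

$$
C_0=(\sigma+\rho)\sqrt{2bA},\qquad A=\int_0^L\hat H(t)\,dt .
$$

*With $c=(\sigma+\rho)\sqrt{b/(2A)}$, it is optimal to hold $c(\tau_{i+1}-\tau_{i-1})/2$ at the stage located at $\tau_i$, for $i\in[J]$, and nothing elsewhere.*

**Corollary 1 (Pooling).** *Consider a symmetric distribution tree with unit usage and $n_j$ nodes on level $j\in[N]$, each with lead time $L_j\ge1$ and holding cost $h_j$. Let its $n_N$ retailers be identical and independent. Then $C_0$ is $n_N$ times the value in Theorem 2, computed with holding costs $h_jn_j/n_N$.*

### 4.2. Exact Solution

We now consider a serial system with unit lead times and the class $\overline{\mathcal U}$. Since misspecification can move the mean, we allow a sales margin $r\in\mathbb R$. From here on, the period cost is $C_t-r(D_t-\mu)$.

**Assumption 1.** $\mu\ge\sigma\sqrt{h_N/b}+\rho\sqrt{1+h_N/b}$.

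This involves only the last stage. For $\rho=0$ it is Scarf's nondegeneracy condition. For a nondecreasing positive vector $H=(H_1,\dots,H_N)$, define

$$
A_1=b\Big(2\sum_{j<N}H_j+H_N\Big),\qquad A_2=r^2+b\sum_{i,j\in[N]}H_{\min\{i,j\}},\qquad \Lambda(H)=\sigma\sqrt{A_1}+\rho\sqrt{A_2}. \tag{3}
$$

Take $H=h$, and put $\lambda=\sigma/\sqrt{A_1}$ and $\gamma=\rho/\sqrt{A_2}$. Define

$$
l_j=\frac{b-h_j}{2}+b(N-j)-\sum_{i<j}h_i,\qquad k_j=b\ \ (j<N),\qquad k_N=l_N .
$$

The local and echelon targets are

$$
\zeta_j=\mu+\lambda k_j+\gamma(l_j-r),\qquad S_j=\zeta_j+\dots+\zeta_N,\qquad S_{N+1}=0 .
$$

Let $x_t^j$ be the stock at stages $j,\dots,N$ net of backlog, after the arrivals and demand of period $t$, and let $x^0_t=\infty$. Write $\psi_j(x)=h_jx^++bx^-$. The **deferred base-stock policy** raises echelon $j$ to

$$
y_t^j=\min\{x_t^{j-1},\,S_j-w_t\},\qquad w_t=\arg\min_w\Big\{\frac{w^2}{2\lambda}+\sum_{j<N}\psi_j(x_t^j-S_{j+1}+w)\Big\}. \tag{4}
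$$

It starts from $y_0^j=S_j-w_0$, where $w_0=-\lambda\sum_{j<N}h_j$. All targets are shifted by one common amount $w_t$, which spreads the response to a surge over several periods.

We call $h$ *log-convex* if $\log(b+h_j)$ is convex in $j=0,\dots,N$, where $h_0=0$. Any strictly convex sequence is log-convex once $b$ is large.

**Theorem 3 (Exact Solution).** *Consider a serial system with unit lead times and nondecreasing $h$, under Assumption 1. The policy (4) is feasible and costs at most $\Lambda(h)$ under every model in $\overline{\mathcal U}$. If $h$ is log-convex, there is a stationary model in $\overline{\mathcal U}$ under which every policy costs at least $\Lambda(h)$. The minimax cost is then exactly $\Lambda(h)$.*

For $N=1$ and $r=b$, the target is

$$
\mu+\sigma\frac{b-h_1}{2\sqrt{bh_1}}-\gamma\,\frac{b+h_1}{2}.
$$

This is the first branch of Theorem 2 of Liu et al. (2024), with price $b+h_1$, unit cost $h_1$, and index of misspecification aversion $1/(2\gamma)$.

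### 4.3. Sensitivity and its Implications

**Where to hold stock.** Take lead times $(4,1,1)$ and holding costs $(1,4,5)$. The envelope has vertices at $0$, $4$ and $6$, and $A=8$. The optimal placement is $(3c,0,c)$, and $C_0=4(\sigma+\rho)\sqrt b$. Holding everything at the last stage gives $\sqrt{30}\,(\sigma+\rho)\sqrt b$, which is about 37% more.

**The distribution-free bound.** Without pipeline costs, the approximate bound of Gallego and Özer (2005) reads $\sigma\sqrt{b\sum_jh_jL_j}$. For $L_j=1$ and $h_j=j$, the sum is $N(N+1)/2$, whereas $2A=N^2$. By Theorem 1(ii), the optimal cost under i.i.d. demand can exceed that expression by a factor approaching $\sqrt2$.

**The two layers of uncertainty.** In $\mathcal U$, ambiguity and misspecification matter to leading order only through $\sigma+\rho$. In $\overline{\mathcal U}$, a shift can be concentrated in a run of consecutive periods, and the two layers separate. Ambiguity adds the same amount $\lambda b$ to every upstream target. Misspecification adds $\gamma(l_j-r)$, which increases by more than $\gamma b$ with each step upstream. For $r=0$ and a fixed shape of the cost profile, the two terms of (3) grow like $\sigma\sqrt N$ and $\rho N$. Long chains are thus more exposed to misspecification.

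## 5. Performance Guarantee

Now allow any lead times and holding costs in a serial system. Define $H^-\in\mathbb R^L_{+}$ by letting $\log(b+H^-_j)$ be the value at $j$ of the lower convex envelope of the points $(0,\log b)$ and $(t_i,\log(b+h_i))$. Let $H^+_j$ be the value of $H^-$ at the first vertex of this envelope at or after $j$. Apply (3) with $L$ in place of $N$, and put $\kappa=b/(b+h_N)$.

**Theorem 4 (Arbitrary Lead Times).** *Under Assumption 1, the minimax cost over $\overline{\mathcal U}$ lies between $\Lambda(H^-)$ and $\Lambda(H^+)$. An explicit policy costs at most $\Lambda(H^+)$, and*

$$
\Lambda(H^+)\le\sqrt{3/\kappa}\ \Lambda(H^-).
$$

*If $\rho=0$, the factor improves to $\sqrt{2/\kappa}$.*

The guarantee does not depend on the number of stages or on the lead times.

## 6. Extensions

### 6.1. Equal Lead Times

Without misspecification, a simpler policy is optimal, and the lead times need only be equal.

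**Proposition 2 (Capped Base Stock).** *Consider a serial system with $\rho=0$, all lead times equal to $m$, log-convex $h$, and $\mu\ge\sigma\sqrt{mh_N/b}$. The minimax cost over $\overline{\mathcal U}$ is $\sigma\sqrt{mA_1}$.*

*To attain it, put $\lambda=\sigma\sqrt{m/A_1}$. Start with a pipeline of $\mu$ per period, stock $\lambda b$ at each upstream stage, and net stock $\lambda(b-h_N)/2$ at the last stage. In every period, let all stages release the same quantity: the demand not yet replaced, capped so that any $m$ consecutive releases total at most $m\mu+\lambda b$.*

### 6.2. Distribution Trees

Consider a rooted distribution tree with unit usage and unit lead times. Its products are the leaves, and they share a backlog penalty $b$. Their demand parameters and margins may differ. Let $\Lambda_k$ be the value (3) of the path from the root to leaf $k$.

**Theorem 5 (Distribution Trees).** *If every root-to-leaf path has log-convex holding costs and satisfies Assumption 1, the minimax cost over $\overline{\mathcal U}$ is $\sum_k\Lambda_k$. It is attained by running (4) for each leaf with dedicated stock.*

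So pooling has no worst-case value in these trees when the dependence between retailers is unknown. Corollary 1 shows what independence would be worth at high service levels.

## 7. Conclusion

Mean-variance information, with or without misspecification, reduces the control of any acyclic network to a static convex program, up to a bounded error. For a class of serial and distribution systems it yields exact solutions. Three questions remain.

**The constant in Theorem 1.** We do not have a guarantee for general networks that is uniform in the size of the network and in the mean demand.

**Other serial systems.** Our exact results concern the averaged class, equal lead times and log-convex costs. Outside these cases we have only the bounds of Theorems 1 and 4.

**Large dependent groups.** Theorem 1 covers them, but we do not give an efficient algorithm for (Shock) in that case.

# E-Companion

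## EC.1. Technical Lemmas

Let $G_k(s)$ be the largest amount of product $k$ that can be delivered in period $0$ from stock $s$. It is finite because nodes without inputs have positive lead times.

**Lemma EC.1.** *(a) The function $R$ is continuous, convex and positively homogeneous, hence subadditive. It is nonincreasing in $s$, and $R(s,z)\le L\,b\cdot z$.*

*(b) We have $R(s,ye_k)=0$ for $y\le G_k(s)$, and $R(s,ye_k)\ge b_k(y-G_k(s))$ for all $y\ge 0$.*

*(c) (Shock) has an optimal solution $(s^\star,\theta^\star)$. Moreover $\theta^\star>0$, and for some $\eta>0$ we have $R(s^\star,z)=0$ whenever $|z|\le\eta$.*

**Proof.** Program (1) has a right-hand side linear in $(s,z)$ and a nonnegative objective, and the zero plan is feasible. This gives (a). Part (b) follows from the definition of $G_k$.

For (c), note that $R(s,\min\{z,(s_k)_{k\in K}\})=0$. So for $s>0$, subadditivity gives

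$$
R(s,z)\le L\sum_kb_k(z_k-s_k)^+\le L\sum_k\frac{b_kz_k^2}{4s_k}.
$$

The feasible set is therefore nonempty. It is closed, and the objective is coercive, so an optimum exists. By (b), $b_k(y-G_k(s^\star))\le\theta_k^\star y^2$ for all $y\ge0$. Hence $\theta_k^\star G_k(s^\star)\ge b_k/4$. Take $\eta=\min_kG_k(s^\star)$ and use (b) and convexity. ∎

Let $a_i(z)$ be the total requirement of item $i$. It is the linear function defined by $a_i(z)=z_i+\sum_jg_{ij}a_j(z)$, with $z_i=0$ for $i\notin K$.

**Lemma EC.2 (Completion).** *For each $(s,z)$ there is a plan for periods $0,\dots,L$, Borel in $(s,z)$, that delivers $z$ at backlog cost $R(s,z)$. It ends with stock $s$ and no work in process. Its stock at node $i$ never exceeds $s_i+a_i(z)$.*

**Proof.** Write $a_i=a_i(z)$. Take the minimum-norm optimal solution of (1) and replace each $\bar q_{iu}$ by $\min\{\bar q_{iu},a_i\}$. Consumption of item $i$ is now at most $a_i$ and at most its former supply, so the plan remains feasible.

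Let $d_i=\max\{d_v+L_v:g_{vi}>0\}$, with $d_i=0$ if $i$ has no inputs. Then $d_i+L_i\le L$. Raise $\bar q_{iu}$ to $a_i$ for $u\ge d_i$, and set $\bar f_{kL}=z_k$.

Consider the constraint $(i,u)$. If $u=L$, or if $u\ge d_j$ for some successor $j$ of $i$, then $u-L_i\ge d_i$. In that case the supply $a_i$ covers all consumption. Otherwise consumption is unchanged and supply has not decreased. Finally, exactly $a_i$ units of each item have been made and used by period $L$. ∎

**Lemma EC.3.** *Let $H$ be positive and nondecreasing with last entry $h_N$, and let $\lambda,\gamma$ be computed from $H$. Under Assumption 1,*

$$
\lambda h_N+\gamma\Big(r+\sum_jH_j\Big)\le\mu .
$$

**Proof.** Since $A_1\ge bh_N$, we have $\lambda h_N\le\sigma\sqrt{h_N/b}$. Since $H_iH_j\le h_NH_{\min\{i,j\}}$, we have $(\sum_jH_j)^2\le(h_N/b)(A_2-r^2)$. Cauchy–Schwarz now gives $r+\sum_jH_j\le\sqrt{1+h_N/b}\,\sqrt{A_2}$. ∎

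**Lemma EC.4 (Price Inequalities).** *Let $p\in\prod_j[-h_j,b]$, and put $P=\sum_{j\le N}p_j$ and $Q=P-p_N$. Then*

$$
P^2-Q^2\le A_1+2\sum_jk_jp_j,\qquad (P-r)^2\le A_2+2\sum_j(l_j-r)p_j .
$$

*Both are equalities if $p_j\in\{-h_j,b\}$ for all $j$, and $p_i=b$ implies $p_j=b$ for all $j>i$.*

**Proof.** For $i\le j$, the inequality $(p_i+h_i)(b-p_j)\ge0$ gives

$$
p_ip_j\le bp_i-h_ip_j+bh_i ,
$$

with equality under the stated condition. Substitute this into $P^2-Q^2=p_N^2+2\sum_{i<N}p_ip_N$ and into $P^2=\sum_jp_j^2+2\sum_{i<j}p_ip_j$. ∎

## EC.2. Proofs

### Proof of Theorem 1(i)

The constants in $O(\cdot)$ do not depend on $\beta$, $t$ or the model. By Minkowski's inequality,

$$
\mathbb E[(D_{kt}-\mu_k)^2\mid\mathcal F_{t-1}]\le\hat\sigma_k^2 . \tag{5}
$$

The policy is feasible because it is a sum of feasible plans whose fractions total at most one. By Lemma EC.2, the stock at node $i$ is at most $s_i^\beta$ plus the requirements of the jobs of the last $L+1$ periods. So the expected holding cost per period is at most $\sqrt\beta\,h\cdot s^\star+O(1)$.

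Fix a job $z$ of period $t$. Its total backlog cost is $\beta R(\varphi s^\beta,z)$. Put $\xi_0=|z|/(\eta\sqrt\beta)$, and let $\xi$ be the sum of the same quantity over all other jobs of periods $t-L,\dots,t$.

Suppose the request is granted. Then either $\varphi=1$, or $\varphi=\xi_0$ and $R(\varphi s^\beta,z)=0$ by homogeneity.

Suppose it is not granted. Then $1-\varphi\le\xi$ and $\xi+\xi_0>1$. Subadditivity gives

$$
R(\varphi s^\beta,z)\le R(\varphi s^\beta,\varphi z)+R(0,(1-\varphi)z)\le R(s^\beta,z)+L(b\cdot z)\,\xi .
$$

In both cases,

$$
R(\varphi s^\beta,z)\le R(s^\beta,z)+L(b\cdot z)\,\xi(\xi+\xi_0). \tag{6}
$$

Condition on $\mathcal F_{t-1}$ and on the period-$t$ demands of the other groups. This determines $\xi$, and by independence it leaves (5) valid for $z$. Since $\mathbb E\xi=O(\beta^{-1/2})$ and $\mathbb E\xi^2=O(\beta^{-1})$, the last term of (6) has expectation $O(1/\beta)$.

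Next, $R(s^\beta,z)=0$ unless $|z|>\eta\sqrt\beta$, an event of probability $O(1/\beta)$. Write $z=(z-\mu)^++\min\{z,\mu\}$. Subadditivity, homogeneity and the constraint of (Shock) give

$$
\beta R(s^\beta,z)\le\sqrt\beta\sum_{k\text{ in the group}}\theta_k^\star(z_k-\mu_k)^2+\beta L(b\cdot\mu)\,\mathbf 1\{|z|>\eta\sqrt\beta\}.
$$

Take expectations and sum over groups. The jobs of one period cause an expected backlog cost of at most $\sqrt\beta\sum_k\theta^\star_k\hat\sigma_k^2+O(1)$. Adding the holding cost proves (i). ∎

### Proof of Theorem 1(ii)

Costs are nonnegative, so by enlarging $M$ it suffices to treat large $\beta$.

*Step 1: a measure of shocks.* Suppose $s\ge s^\star/2$ and $\theta\ge\theta^\star/2$. By Lemma EC.1, the constraint of (Shock) then holds automatically when $|z|\le\eta/2$, and when $|z|\ge M'$ for a large enough $M'$. So $(s^\star,\theta^\star)$ is a local, hence global, minimizer of the convex program that keeps only the constraints indexed by the compact set

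$$
\mathcal Z'=\{z\in\mathcal Z:\eta/2\le|z|\le M'\}.
$$

These constraints define a convex map into $C(\mathcal Z')$, and they hold strictly at $(s^\star,2\theta^\star)$. The Lagrange multiplier theorem for convex programs with a strictly feasible point (Luenberger 1969, §8.3) gives a finite nonnegative measure $\nu$ on $\mathcal Z'$ such that

$$
h\cdot s+\sum_k\theta_k\hat\sigma_k^2+\int\Big(R(s,z)-\sum_k\theta_kz_k^2\Big)d\nu\ge C_0\qquad\forall s,\theta\ge0 .
$$

Let $\theta_k\to\infty$ for the first inequality below, and set $\theta=0$ for the second:

$$
\int z_k^2\,d\nu\le\hat\sigma_k^2,\qquad h\cdot s+\int R(s,z)\,d\nu\ge C_0\quad\forall s\ge0 . \tag{7}
$$

*Step 2: the demand.* Write $|\nu|$ for the mass of $\nu$. Independently for each period and group, draw $z$ from the part of $\nu/\beta$ supported in that group. Set the group's component of $Y_t$ to $\sqrt\beta z$, and call this a *shock*. With the remaining probability, set it to zero. Put

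$$
D_t=\mu+Y_t-\mathbb EY_t,\qquad V_{kt}=\mu_k+\frac{\sigma_k}{\hat\sigma_k}(D_{kt}-\mu_k).
$$

Since $\mathbb EY_t=O(\beta^{-1/2})$, for large $\beta$ we have $D_t\ge Y_t\ge0$ and $V_t\ge0$. By (7), $\operatorname{Var}D_{kt}\le\hat\sigma_k^2$. So this i.i.d. model belongs to $\mathcal U$.

*Step 3: work in process.* Fix a policy of finite cost, and let $X_i(T)=\sum_{t=1}^Tq_{it}$. The balance equations give

$$
X_i(T)\le I_{i,T+L_i}+\sum_jg_{ij}X_j(T+L_i)+B_{i0}+\sum_{t\le T+L_i}D_{it},
$$

where the last two terms are absent for $i\notin K$. Iterating along the acyclic graph,

$$
\mathbb EX_i(T)\le a_i(\mu)\,T+\text{const}\cdot\Big(1+\sum_{t=T}^{T+L}\mathbb EC_t\Big).
$$

Because the cost is finite, the last sum is bounded along some sequence $T\to\infty$. Along that sequence, the average expected work in process at node $i$ is at most $L_ia_i(\mu)+o(1)$.

Let $\Sigma_t$ be the vector of stock plus work in process at the end of period $t$, and put $\bar s=T^{-1}\sum_{t\le T}\mathbb E\Sigma_{t-1}$. Along the same sequence, the average holding cost is at least

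$$
h\cdot\bar s-\sum_ih_iL_ia_i(\mu)-o(1). \tag{8}
$$

*Step 4: backlog.* Let $\mathcal E_t$ be the event that exactly one shock occurs in period $t$ and none in periods $t+1,\dots,t+L-1$. On $\mathcal E_t$, take the cumulative releases from period $t$ on, and the cumulative deliveries truncated at $Y_t$. They are feasible in (1) for $(\Sigma_{t-1},Y_t)$. Since $D_t\ge Y_t$,

$$
\sum_{u=0}^{L-1}b\cdot B_{t+u}\ge R(\Sigma_{t-1},Y_t)\qquad\text{on }\mathcal E_t .
$$

The windows $\{t,\dots,t+L-1\}$ of the events that occur are disjoint. The pair $(\mathcal E_t,Y_t)$ is independent of $\Sigma_{t-1}$. Given a shock in period $t$, the event $\mathcal E_t$ has probability at least $\epsilon_\beta=1-L|\nu|/\beta$. Jensen's inequality and homogeneity therefore give

$$
\frac1T\sum_{t\le T+L}\beta\,\mathbb E[b\cdot B_t]\ge\epsilon_\beta\int R(\bar s,\sqrt\beta z)\,d\nu=\epsilon_\beta\sqrt\beta\int R(\bar s/\sqrt\beta,z)\,d\nu .
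$$

Add (8) and apply (7) with $s=\bar s/\sqrt\beta$. The cost is at least

$$
\epsilon_\beta\sqrt\beta\,C_0-\sum_ih_iL_ia_i(\mu)=\sqrt\beta\,C_0-O(1).\qquad∎
$$

### Proof of Proposition 1

(i) Each constraint can be written with one copy of the variables of (1), and it is then linear in those variables and $(s,c_k)$. The program is a relaxation of (Shock), so it remains to check feasibility after rescaling. Write $c=c_k$.

For $x\in[1,L]$, convexity and interpolation between grid points give

$$
R_k(s,cx)\le\frac c2\Big(x^2+\frac1{4m^2}\Big)\le\Big(1+\frac1{4m^2}\Big)\frac{cx^2}2 .
$$

For $x>L$, subadditivity gives $R_k(s,cx)\le cL^2/2+Lc(x-L)\le cx^2/2$.

For $x<1$, Lemma EC.1(b) and convexity show that $R_k(s,\cdot)$ has slope at least one wherever it is positive. Hence $R_k(s,cx)\le(c/2-c(1-x))^+\le cx^2/2$.

(ii) Fix $k$, and measure each item upstream of $k$ in units of $k$. Chaining the constraints of (1) along the path from $i$ to $k$ gives $\bar f_{ku}\le G_{ku}(s)$, where an empty minimum is $+\infty$.

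Conversely, define for $u\ge0$ and for $i$ equal to or upstream of $k$

$$
\bar q_{iu}=\min\Big\{y,\ \min_{v:\,g_{vi}>0}(s_v+\bar q_{v,u-L_v})\Big\},\qquad \bar f_{ku}=\min\{y,\ s_k+\bar q_{k,u-L_k}\},
$$

and release nothing elsewhere. This plan is feasible because each upstream node has exactly one successor leading to $k$. Unrolling the recursion gives $\bar f_{ku}=\min\{y,G_{ku}(s)\}$.

Since $G_{ku}$ is nondecreasing in $u$,

$$
R_k(s,y)=\sum_u(y-G_{ku}(s))^+=\max_{m\ge0}\Big\{my-\sum_{u<m}G_{ku}(s)\Big\}.
$$

Finally, $\max_y\{my-y^2/(2c_k)\}=c_km^2/2$. ∎

### Proof of Theorem 2 and Corollary 1

In a serial system, $G_u(s)=\sum_{j:\,L-t_j\le u}s_j$. With $\tau=L-m$, the constraints of Proposition 1(ii) become

$$
\sum_js_j(t_j-\tau)^+\ge c\int_0^L(t-\tau)^+dt,\qquad\tau=0,\dots,L-1 . \tag{9}
$$

The envelope $\hat H$ is a nonnegative combination of the functions $(t-\tau_i)^+$ with $i<J$. So (9) implies

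$$
h\cdot s\ge\sum_js_j\hat H(t_j)\ge cA .
$$

Now take the stated placement, and let $\phi$ satisfy $\phi(0)=0$. Then $\sum_js_j\phi(t_j)$ is $c$ times the trapezoidal rule for $\int_0^L\phi$ with nodes $\tau_i$. This rule overestimates the integral of a convex function, so (9) holds. It is exact for $\hat H$, so $h\cdot s=cA$. Minimizing $cA+b\hat\sigma^2/(2c)$ over $c$ proves the theorem.

In the symmetric tree, charge each node's holding cost equally to the $n_N/n_j$ retailers it serves. The objective (2) becomes a sum over paths with holding costs $h_jn_j/n_N$, and each path must satisfy (9). This gives the lower bound. Placing the serial solution at every node of each level attains it. ∎

### Proof of Theorem 3: upper bound

Primes denote period $t-1$, and we omit the index $t$. Put

$$
e^j=x^j-S_{j+1}+w\quad(j<N),\qquad \delta^j=S_j-w-y^j .
$$

By (4), $\delta^1=0$ and $\delta^{j+1}=(e^j)^-$. The stock left at stage $j<N$ is $(e^j)^+$. Also $x^j=y'^j-D$.

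The optimality condition for $w$ gives $p\in\prod_j[-h_j,b]$ such that

$$
\psi_j(e^j)=-p_je^j\ \ (j<N),\qquad\psi_N(x^N)=-p_Nx^N,\qquad w=\lambda Q . \tag{10}
$$

Here $P$ and $Q$ are as in Lemma EC.4. In particular, $w$ is bounded. In period $0$, take $p_j=-h_j$ and $\delta^j=0$.

*Step 1: feasibility.* We must show that $y^j\ge x^j$. For $j<N$, the target $\zeta_j$ is nonincreasing in $j$. It is nonnegative by Lemma EC.3, because $l_j\ge-\sum_ih_i$. So the initial state is valid.

Put $O=D+w'-w$. Then

$$
e^j=\zeta_j-\delta'^j-O .
$$

If $\delta'^j$ is nondecreasing in $j$, then $e^j$ is nonincreasing in $j$, so $\delta^j$ is nondecreasing. By induction this holds in every period.

Suppose that $O<0$, and let $j<N$. If $p'_j<b$, then $\delta'^{j+1}=0$, and so $\delta'^j=0$. This gives $e^j>0$ and $p_j=-h_j\le p_j'$. If $p'_j=b$, then $p_j\le p'_j$ trivially. Hence $w\le w'$ by (10), so $O\ge D\ge0$, a contradiction.

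Therefore $O\ge0$, and $S_j-w=x^j+\delta'^j+O\ge x^j$. Also $x^{j-1}\ge x^j$, because $y'^{j-1}\ge y'^j$ by induction. So $y^j\ge x^j$.

*Step 2: a pathwise inequality.* Define the potential

$$
\Phi=\frac{w^2}{2\lambda}+b\sum_j\delta^j\ge0 .
$$

Put $Z=V-\mu$ and $\Delta=D-V$. By (10),

$$
C+\Phi=\frac{w^2}{2\lambda}+\sum_{j<N}\psi_j(e^j)+\psi_N(x^N)=-\frac{\lambda Q^2}2+\sum_{j\le N}p_j(S_{j+1}-x^j).
$$

We have $S_{j+1}-x^j=D+w'+\delta'^j-\zeta_j$ and $p_j\delta'^j\le b\delta'^j$. Lemma EC.4 gives

$$
\sum_jp_j\zeta_j\ge\mu P+\frac\lambda2(P^2-Q^2-A_1)+\frac\gamma2\big((P-r)^2-A_2\big).
$$

Combining these relations,

$$
C-r\Delta+\Phi-b\sum_j\delta'^j\le\Big[P(Z+w')-\frac{\lambda P^2}2\Big]+\Big[(P-r)\Delta-\frac{\gamma(P-r)^2}2\Big]+\frac{\lambda A_1+\gamma A_2}2 .
$$

The two brackets are at most $(Z+w')^2/(2\lambda)$ and $\Delta^2/(2\gamma)$. Hence

$$
C-r\Delta+\Phi-\Phi'\le\frac{Z^2}{2\lambda}+\frac{w'Z}\lambda+\frac{\Delta^2}{2\gamma}+\frac{\lambda A_1+\gamma A_2}2 .
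$$

If $\rho=0$, then $\Delta=0$ and $\gamma=0$, and the term $\Delta^2/(2\gamma)$ is omitted.

We have $\mathbb E[w'Z]=0$ and $\mathbb E\Delta=\mathbb E(D-\mu)$. Averaging over time, the cost is at most

$$
\frac{\sigma^2}{2\lambda}+\frac{\lambda A_1}2+\frac{\rho^2}{2\gamma}+\frac{\gamma A_2}2=\Lambda(h).\qquad∎
$$

### Proof of Theorem 3: lower bound, and of Theorem 5

The upper bound in Theorem 5 follows by adding the dedicated serial policies. We prove the lower bound for a tree, which includes the serial case.

*Step 1: prices.* Let $v^-$ be the parent of node $v$. The outside supplier is the parent of the root, with holding cost $0$ and price $0$. Put

$$
\pi_v=\frac{h_v-h_{v^-}}{b+h_v}.
$$

Log-convexity means that $\pi_v$ is nondecreasing along every path from the root. In particular $\pi_v\in(0,1)$.

Let $(U_t)_{t\in\mathbb Z}$ be i.i.d. uniform on $[0,1]$, and let $\mathcal F_t$ be generated by these variables up to time $t$. Define

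$$
p_t^v=\begin{cases}b&\text{if }p_{t-1}^{v^-}=b\text{ or }U_t\le\pi_v,\\-h_v&\text{otherwise.}\end{cases}
$$

This process is stationary. Since $\pi_vb-(1-\pi_v)h_v=-h_{v^-}$,

$$
\mathbb E[p_t^v\mid\mathcal F_{t-1}]=p_{t-1}^{v^-},\qquad\mathbb Ep_t^v=0 . \tag{11}
$$

Number the nodes of a root-to-leaf path $1,\dots,N$. Then $p_t^j=b$ if and only if $U_{t-i}\le\pi_{j-i}$ for some $0\le i<j$. Because $\pi$ is nondecreasing, $p^j_t=b$ implies $p_t^{j+1}=b$. So Lemma EC.4 holds with equality for this path. By stationarity and (11),

$$
\mathbb E(P_t-Q_{t-1})^2=\mathbb EP_t^2-\mathbb EQ_t^2=A_1,\qquad\mathbb E(P_t-r)^2=A_2 . \tag{12}
$$

*Step 2: the demand.* For each leaf, using the parameters of its own path, set

$$
V_t=\mu+\lambda(P_t-Q_{t-1}),\qquad D_t=V_t+\gamma(P_t-r).
$$

Each increment $p_t^j-p_{t-1}^{j-1}$ is at least $-(h_j-h_{j-1})$. So $P_t-Q_{t-1}\ge-h_N$ and $V_t\ge0$. Also $P_t\ge-\sum_jh_j$, so $D_t\ge0$ by Lemma EC.3. By (11) and (12), the model belongs to $\overline{\mathcal U}$.

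*Step 3: every policy pays.* Fix a policy of finite cost, and let $X_v(t)$ be the cumulative release into $v$. These variables are integrable, by the balance equations applied from the leaves upward. The net stock at $v$ is

$$
\mathrm{Net}_v(t)=\text{const}+X_v(t-1)-\sum_{v':\,v'^-=v}X_{v'}(t)-\mathbf 1\{v\in K\}\sum_{t'\le t}D_{vt'} .
$$

Since $p_t^v\in[-h_v,b]$, and net stock is nonnegative except at leaves, the cost at $v$ in period $t$ is at least $-p_t^v\,\mathrm{Net}_v(t)$.

Fix $\tau\ge0$, and let $j(v)\ge1$ be the depth of $v$. Add these bounds over all $v$, taking node $v$ in period $\tau+j(v)$, and take expectations. The constants vanish because prices have mean zero. With $t=\tau+j(v)$, (11) gives

$$
\mathbb E[p_t^vX_v(t-1)]=\mathbb E[p_{t-1}^{v^-}X_v(t-1)].
$$

So each release term cancels against the corresponding term of the parent, and the root's term is zero.

Only the demand terms remain. For a leaf of depth $N$, (11) and stationarity give

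$$
\mathbb E\Big[p_{\tau+N}^N\sum_{t\le\tau+N}D_t\Big]=\sum_{j=1}^N\mathbb E[p^j_{\tau+j}D_{\tau+j}]=\mathbb E[P_tD_t].
$$

As $\tau$ varies, the cost of each node in each period is counted at most once. Including the margin, this leaf therefore contributes at least

$$
\mathbb E[(P_t-r)(D_t-\mu)]=\lambda A_1+\gamma A_2=\Lambda
$$

to the long-run average cost, by (12). Summing over leaves completes both proofs. ∎

### Proof of Theorem 4

*Lower bound.* Subdivide the system into $L$ stages with unit lead times and holding costs $H^-$. Every original policy is a policy for the new system that holds nothing at the added stages. Its cost does not increase, because $H^-_{t_j}\le h_j$ and $H_L^-=h_N$. Since $H^-$ is log-convex, Theorem 3 gives the bound $\Lambda(H^-)$.

*Upper bound.* Simulate the policy (4) in the $L$-stage system with holding costs $H^+$. In the real system, let the outside supplier and each stage at a vertex of the envelope ship what their simulated counterparts ship. Let all other stages pass goods on at once. Initially, place all the stock and work in process of each envelope segment at the vertex that ends it.

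For $t\ge L$, the real net stock at a vertex $\tau$ in period $t$ is the sum, over the positions $j$ of its segment, of the simulated net stock at $j$ in period $t-(\tau-j)$. In earlier periods it is at least the simulated net stock at $\tau$. So the real policy is feasible.

Every position of the segment has the same holding cost as the real stage at $\tau$. Also $\psi_N(x+x')\le\psi_N(x)+h_Nx'$ for $x'\ge0$. Hence the real cost is at most the simulated cost, which is at most $\Lambda(H^+)$.

*The ratio.* Consider a segment whose right vertex has cost $\bar H\le h_N$. At the fraction $x\in[0,1]$ of the way along it,

$$
H^-\ge b\big((1+\bar H/b)^x-1\big)\ge xb\log(1+\bar H/b)\ge\kappa x\bar H .
$$

The quantity $A_1/(2b)$ is a trapezoidal sum, and $x$ averages $1/2$ on each segment. So $A_1(H^-)\ge\kappa b\sum_jH^+_j\ge(\kappa/2)A_1(H^+)$.

Next,

$$
\sum_{i,j}H_{\min\{i,j\}}=\sum_jH_j\int_{j-1}^j2(L-t)\,dt .
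$$

On each segment the weight $L-t$ is a nonnegative combination of $1$ and $1-x$. Under these two weights, $x$ averages $1/2$ and $1/3$. Since $H^-$ is increasing, it follows that $A_2(H^-)\ge(\kappa/3)A_2(H^+)$. Both claims now follow from (3). ∎

### Proof of Proposition 2

*Upper bound.* Put $c=\lambda b$. Let $W_t$ be the demand not yet replaced at the end of period $t$. For $t\le0$, set $W_t=0$ and $D_t=\mu$. The policy is described by

$$
Y_t=W_{t-m}+\sum_{t-m<t'\le t}(D_{t'}-\mu),\qquad W_t=(Y_t-c)^+,\qquad q_t=D_t+W_{t-1}-W_t .
$$

Iterating the recursion gives

$$
W_t=\max_{i\ge0}\Big\{\sum_{t-im<t'\le t}D_{t'}-i(m\mu+c)\Big\}\le D_t+W_{t-1}.
$$

So $q_t\ge0$. Each upstream stage holds $(c-Y_t)^+=c-Y_t+W_t\ge0$. Thus the policy is feasible.

Demands are martingale differences about $\mu$, so

$$
\mathbb EY_t=\mathbb EW_{t-m},\qquad\mathbb EY_t^2=\mathbb EW_{t-m}^2+\sum_{t-m<t'\le t}\mathbb E(D_{t'}-\mu)^2 .
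$$

In particular $\mathbb EW_t^2\le t\sigma^2$. The expected upstream stock is $c+\mathbb EW_t-\mathbb EW_{t-m}$, and its long-run average is therefore $c$.

The net stock at the last stage is $\lambda(b-h_N)/2-Y_t$. Observe that

$$
\frac{Y_t^2-W_t^2}{2\lambda}=\max_{p\le b}\Big\{pY_t-\frac{\lambda p^2}2\Big\}.
$$

Taking $p=b$ and $p=-h_N$ shows that the last stage costs at most $(Y_t^2-W_t^2)/(2\lambda)+\lambda bh_N/2$. The terms $\mathbb EW_t^2$ telescope. The total cost is at most

$$
\frac{m\sigma^2}{2\lambda}+\frac{\lambda bh_N}2+\lambda b\sum_{j<N}h_j=\sigma\sqrt{mA_1}.
$$

*Lower bound.* Use the prices from the proof of Theorem 3, advanced once every $m$ periods. Let $D_{im}=\mu+\lambda(P_i-Q_{i-1})$ for $i\ge1$, and let $D_t=\mu$ in all other periods. This demand is nonnegative because $\lambda h_N\le\sigma\sqrt{mh_N/b}\le\mu$. It belongs to $\overline{\mathcal U}$, since it has variance $m\sigma^2$ in one period out of $m$.

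Observe the system only in the periods of one residue class modulo $m$. It is then a system with unit lead times and demands $m\mu+\lambda(P_i-Q_{i-1})$. Step 3 of the lower bound in Theorem 3 shows that its average cost is at least $\lambda A_1=\sigma\sqrt{mA_1}$. That argument bounds the partial sums of expected costs up to an additive constant, so we may average over the $m$ residue classes. ∎
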